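\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,algorithm,hyperref}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Err}{\mathcal{E}_T}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ucb}{ucb}
\allowdisplaybreaks

\title{Contextual Games:\\ Minimax Regret in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax regret of \emph{contextual games} up to logarithmic factors and attain it in polynomial time. For a player with $K$ actions and a kernel with information gain $\gamma_T$, Sessa et al.\ bounded the regret against Lipschitz policies on $[0,1]^c$ by $\tO(T^{(c+1)/(c+2)}+\gamma_T\sqrt T)$. We obtain
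\[
\tO\big(T^{\max\{1/2,\,1-1/c\}}+\min\{K,\gamma_T\}^{1/4}\sqrt{\gamma_TT}\big),
\]
without knowing the Lipschitz constant of the policy. A second algorithm for small policy classes and matching lower bounds then give the minimax rate for every horizon, number of actions, feature dimension and Lipschitz constant. The main tool is a regression estimator that tests candidates by replaying the data backward in time. As a special case, we reach the optimal regret $\tO(\min\{K,d\}^{1/4}\sqrt{dT})$ of linear contextual bandits with adaptive action sets in polynomial time, which solves the main open problem of Jin (2026).
\end{abstract}

\section{Introduction}

When agents interact repeatedly, their payoffs often depend on circumstances that they can see before acting. A driver, for example, knows today's road closures, but not the routes that others will take. Sessa, Bogunovic, Krause and Kamgarpour \cite{sessa20} model such situations as \emph{contextual games}. Each player sees a context, acts, and then observes a noisy reward and the actions of the others. Its reward function is unknown, but has bounded norm in a reproducing kernel Hilbert space (RKHS).

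The main theorem of \cite{sessa20} concerns adversarial contexts in $[0,1]^c$. Suppose that the reward is $L_r$-Lipschitz in the player's action and that the best policy is $L_p$-Lipschitz, and let $L=L_rL_p$. For a fixed norm bound and confidence level, their algorithm \textsc{c.GP-MW} has regret
\begin{equation}\label{eq:old}
\mathcal O\big(L^{\frac c{c+2}}T^{\frac{c+1}{c+2}}\sqrt{\log K}+\gamma_T\sqrt T\big).
\end{equation}
The first term pays for competing with policies, and the second for learning the reward function. We find the optimal form of both and show that efficient algorithms achieve it.

\textbf{Related work.} The term $\gamma_T\sqrt T$ comes from pointwise confidence bounds, which were brought to repeated games in \cite{sessa19}. Later work added unknown constraints \cite{maddux} and Thompson sampling \cite{li}. Such confidence bounds cannot in general be narrowed when the data are chosen adaptively \cite{lattimore}.

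A game without opponents is a contextual bandit. With $d$-dimensional features fixed in advance, its regret is $\tO(\sqrt{dT})$ \cite{chu}. With adaptively chosen features, the known polynomial-time guarantees are $\tO(d\sqrt T)$ \cite{oful} and $\tO(\sqrt{KdT})$ \cite{squarecb}. The work closest to ours is by Jin \cite{jin}, who proved that the minimax regret there is $\min\{K,d\}^{1/4}\sqrt{dT}$ for $T\ge d^2$, up to logarithmic factors. Jin's algorithms aggregate exponentially many ``repaired'' ridge estimators, and that paper names polynomial running time as its main open problem. For unbounded dimension, Abe and Long \cite{abe} proved an upper bound $\mathcal O(K^{1/2}T^{3/4})$ and a lower bound $\Omega(K^{1/4}T^{3/4})$. In all these bandit problems the features are visible before acting. In a game they depend on the opponents' simultaneous moves.

The first term of \eqref{eq:old} comes from the covering method of \cite{hazan}. Under \emph{full information} the optimal exponent is known to be $1-1/c$ for $c\ge2$ \cite{hazan,rst}, and chaining attains it in polynomial time \cite{chaining}; see also \cite{eldowa}. We do not claim this exponent as new. We show that it remains available under the feedback of a contextual game.

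\textbf{Contributions.}
\begin{itemize}[leftmargin=1.2em,itemsep=1pt]
\item[-] We reduce contextual games to full-information learning, in polynomial time and at an additive cost $\tO(\min\{K,\gamma_T\}^{1/4}\sqrt{\gamma_TT})$ (Theorem~\ref{thm:reduction}). This improves both terms of \eqref{eq:old} and removes the need to know $L_p$ (Theorem~\ref{thm:lip}).
\item[-] Without opponents, the reduction attains the rates of \cite{jin} in polynomial time. In unbounded dimension it attains the lower bound of \cite{abe}. Both statements are up to logarithmic factors (Corollary~\ref{cor:bandit}).
\item[-] We determine the minimax regret of contextual games, up to logarithmic factors, for all $T$, $K$, $d$, $L$ and $c$ (Theorem~\ref{thm:minimax}).
\end{itemize}

\section{Problem Setup}\label{sec:setup}

We take the viewpoint of one player $i$, who has a set $\A$ of $K\ge2$ actions and plays for a known number $T\ge2$ of rounds. In round $t$:
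\begin{itemize}[itemsep=0pt,topsep=2pt]
\item Nature announces a context $z_t\in\Z$.
\item The player draws $a_t$ from a distribution $p_t$, while the opponents choose $a_t^{-i}$.
\item The player earns $r_t(a_t)$, where $r_t(a):=r(a,a_t^{-i},z_t)\in[0,1]$.
\end{itemize}
Nature and the opponents may know $r$ and the entire past, including the player's observations. They do not see the current draw $a_t$. The regret against a policy $\pi:\Z\to\A$ and the \emph{contextual regret} are
\[
R(T,\pi)=\sum_{t=1}^T\big(r_t(\pi(z_t))-r_t(a_t)\big),\qquad R_c(T)=\max_\pi R(T,\pi).
\]

\paragraph{Regularity assumptions.} The player knows a kernel $k$ with $k(x,x)\le1$ and a bound $B\ge\|r\|_k$. Let $\phi$ be the feature map into the RKHS $\mathcal H$, of dimension $d\le\infty$. Then $r=\ip\theta{\phi(\cdot)}$ with $\|\theta\|\le B$. We write $x_{t,a}=\phi(a,a_t^{-i},z_t)$, $x_t=x_{t,a_t}$ and $\|u\|_V^2=\ip u{Vu}$. The maximum information gain $\gamma_T(\lambda)$ is the supremum of $\frac12\log\det(I+\mathbf K_T/\lambda)$ over all kernel matrices $\mathbf K_T$ of $T$ points. It is nonincreasing in $\lambda$ and satisfies
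\begin{equation}\label{eq:gamma}
\gamma_T(\lambda)\le\tfrac12\min\{d\log(1+T/\lambda),\ T/\lambda\}.
\end{equation}

Actions are vectors, and each realized function $r_t$ is $1$-Lipschitz for the known metric $\rho(a,a')=\min\{1,L_r\|a-a'\|_1\}$. For large $L_r$ this is the discrete metric, and the assumption is vacuous. When $\Z\subseteq[0,1]^c$, let $L(\pi)$ be the least $L$ with $\rho(\pi(z),\pi(z'))\le L\|z-z'\|_1$ for all $z,z'$. An $L_p$-Lipschitz policy has $L(\pi)\le L_rL_p$.

\paragraph{Feedback model.} After round $t$ the player sees $a_t^{-i}$ and $y_t=r_t(a_t)+\epsilon_t$. Given everything up to and including $a_t$, the noise $\epsilon_t$ is $1$-sub-Gaussian. Larger noise levels reduce to this case by rescaling. We write $\E_t$ for the expectation given the past, $z_t$, $a_t^{-i}$ and $p_t$. The notation $\tO$ hides powers of $\log(KT/\delta)$, where $\delta$ is the failure probability, and constants that depend on $c$.

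\section{Algorithms and Guarantees}\label{sec:alg}

Like \textsc{c.GP-MW}, our algorithm builds an optimistic reward vector after each round and passes it to a full-information strategy. The difference is in the estimator. We use intervals that are too narrow to be valid at every point, and we control the excess error on average.

Fix $\delta\in(0,1)$ and $\lambda\ge1$. Let $\ell=\log(4KT/\delta)$ and $H=\lceil\log_2T\rceil+2$, and choose
\[
\kappa\ \ge\ \max\big\{\ell,\ \min\{K,d,4\gamma_T(\lambda)\}\big\}.
\]
The other parameters are
\[
m=\sqrt{\kappa/\ell},\qquad \omega=\sqrt{m\ell}=(\kappa\ell)^{1/4},\qquad Q=2m\lambda B^2+8\gamma_T(m\lambda)+4\ell,\qquad \eta=H\sqrt{\frac{2Q}{m\kappa T}}.
\]
Any known upper bound on $\gamma_T(m\lambda)$ may be used in $Q$.

\paragraph{Regression with backward replay.} Define
\[
V_t=m\lambda I+\sum_{s\le t}x_sx_s^\top,\qquad w_t(a)=\|x_{t,a}\|_{V_{t-1}^{-1}},\qquad \mathcal N_t=\{a:w_t(a)\le1/\omega\},
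\]
\[
\Sigma_t=\sum_{a\in\mathcal N_t}p_t(a)\,x_{t,a}x_{t,a}^\top,\qquad S_t=\Sigma_t+\frac\lambda TI .
\]
Given a candidate $\vartheta\in\mathcal H$ and a round $e$, we start from $\psi_{e,e}(\vartheta)=\vartheta$ and take gradient steps on the rounds $t=e,e-1,\dots$, in this order:
\begin{equation}\label{eq:replay}
\psi_{t-1,e}(\vartheta)=\psi_{t,e}(\vartheta)+mV_{t-1}^{-1}\big(\one\{a_t\in\mathcal N_t\}\,y_tx_t-\Sigma_t\psi_{t,e}(\vartheta)\big).
\end{equation}
Thus $\psi_{s,e}(\vartheta)$ uses the rewards of rounds $s+1,\dots,e$, whose noise was drawn \emph{after} the features $x_{s,a}$ were chosen. We keep the candidates whose predictions at these features are barely moved by the replay:
\begin{equation}\label{eq:C}
\mathcal C_t=\big\{\vartheta:\ |\ip{x_{s,a}}{\psi_{s,e}(\vartheta)-\vartheta}|\le4\omega w_s(a)\ \text{ for all }1\le s<e\le t,\ a\in\A\big\}.
\end{equation}
The maps $\psi_{s,e}$ are affine, so $\mathcal C_t$ is a polyhedron with at most $Kt^2$ constraints. Our estimate is ridge regression over this polyhedron:
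\begin{equation}\label{eq:theta}
\theta_t=\arg\min_{\vartheta\in\mathcal C_t}F_t(\vartheta),\qquad F_t(\vartheta)=m\lambda\|\vartheta\|^2+\sum_{s\le t}(y_s-\ip\vartheta{x_s})^2 .
\end{equation}
We have $\theta_0=0$, and we set $\theta_t=0$ if $\mathcal C_t$ is empty. Reversing the data to obtain a martingale is known from reverse experience replay \cite{rer}, and the resulting weights resemble those of the decorrelated estimator of \cite{deshpande}. To our knowledge, the estimator \eqref{eq:theta} and the following guarantee are new.

\begin{lemma}[Error decomposition]\label{lem:key}
However the $p_t$ are chosen, with probability at least $1-3\delta/4$ there are $\xi_1,\dots,\xi_T\in\mathcal H$ such that
\[
|\ip{x_{t,a}}{\theta-\theta_{t-1}-\xi_t}|\le8H\omega w_t(a)\quad\text{for all }t,a,\qquad\text{and}\qquad\sum_{t=1}^T\|\xi_t\|_{S_t}^2\le\frac{2H^2Q}m .
\]
\end{lemma}

Ordinary online regression has cumulative squared error of order $Q$. The lemma gains a factor $m$ by discarding errors below about $\sqrt m$ widths. The two parts of the error will cost about $\sqrt{mQT}$ and $\sqrt{\kappa QT/m}$, which explains our choice of $m$. The same trade-off appears in \cite{jin}, where it is obtained by enumerating repairs.

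\paragraph{Optimistic rewards.} Let $\hat r_t(a)$ be $\ip{\theta_{t-1}}{x_{t,a}}$ clipped to $[0,1]$, and set
\begin{equation}\label{eq:g}
\begin{aligned}
\beta_t(a)&=\min\{1,8H\omega w_t(a)\},& b_t(a)&=\beta_t(a)+\tfrac\eta2\one\{a\in\mathcal N_t\}\|x_{t,a}\|_{S_t^{-1}}^2,\\
\ucb_t(a)&=\min\{1,\hat r_t(a)+b_t(a)\},\quad& g_t(a)&=\min_{a'}\{\ucb_t(a')+\rho(a,a')\}.
\end{aligned}
\end{equation}
The second part of $b_t$ is a leverage bonus, as used in adversarial linear bandits \cite{zimmert}. The last formula makes $g_t$ a $1$-Lipschitz function with values in $[0,1]$.

\begin{algorithm}[t]
\caption{The \textsc{c.Replay} (meta) algorithm}\label{alg}
\begin{algorithmic}[1]
\For{$t=1,\dots,T$}
\State See $z_t$ and obtain $p_t$ from a strategy that has been given $g_1,\dots,g_{t-1}$.
\State Play $a_t\sim p_t$, then see $y_t$ and $a_t^{-i}$.
\State Compute $g_t$ by \eqref{eq:g} and $\theta_t$ by \eqref{eq:theta}.
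\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Reduction to full information]\label{thm:reduction}
Run Algorithm~\ref{alg} with any strategy in line 2. With probability at least $1-\delta$, all sequences $a_1^\star,\dots,a_T^\star\in\A$ satisfy
\[
\sum_{t=1}^T\big(r_t(a_t^\star)-r_t(a_t)\big)\le\sum_{t=1}^T\big(g_t(a_t^\star)-\ip{p_t}{g_t}\big)+\Err,\qquad\Err:=15H(\kappa\ell)^{1/4}\sqrt{QT}.
\]
Line 4 takes time polynomial in $K$ and $T$.
\end{theorem}

With the least admissible $\kappa$ and $\gamma_T=\max\{1,\gamma_T(\lambda)\}$, this gives
\begin{equation}\label{eq:E}
\Err=\tO\Big(\min\{K,\gamma_T\}^{1/4}\sqrt{\gamma_TT}+B\sqrt{\lambda\min\{K,\gamma_T\}T}\Big).
\end{equation}
At unit noise level, the corresponding cost in \cite{sessa20} is of order $\gamma_T\sqrt T+B\sqrt{\lambda\gamma_TT}$. We now choose the strategy in line 2 for several settings. All the strategies below run in polynomial time.

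\subsection{Few contexts}

If $\Z$ is finite, run one copy of multiplicative weights (MW, Lemma~\ref{lem:mw}) per context. Theorem~\ref{thm:reduction} and the Cauchy--Schwarz inequality give, with probability at least $1-\delta$,
\begin{equation}\label{eq:finite}
R_c(T)\le\sqrt{T|\Z|\log K}+\Err .
\end{equation}
With very few contexts it is better to treat them separately. The next result adapts exponential weights for adversarial linear and kernel bandits \cite{zimmert,iwazaki,zhang} to features that are revealed only after playing.

\begin{proposition}\label{prop:cells}
Partition $\Z$ into $M$ cells and let $Q_M=\lambda B^2+2M\log K+2\log(3/\delta)$. With probability at least $1-\delta$, the polynomial-time algorithm of Appendix~\ref{app:cells} has $R(T,\pi)\le10\sqrt{\kappa Q_MT}$ for all policies $\pi$ that are constant on each cell.
\end{proposition}

For $M=1$ and fixed $B,\lambda$, this improves the bound $\tO(\gamma_T\sqrt T)$ for games without contexts \cite{sessa19} to $\tO(\sqrt{\min\{K,\gamma_T\}T})$.

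\subsection{Lipschitz policies}\label{sec:lip}

Let $\Z\subseteq[0,1]^c$. We use a tree of MW instances, following the chaining principle of \cite{chaining}. We may assume $T\ge\log K$, since otherwise the bound below is trivial. Let $n=\lfloor c^{-1}\log_2(T/\log K)\rfloor$. For $0\le j\le n$, split $[0,1]^c$ into the dyadic cubes of side $2^{-j}$, which form level $j$.

Fix a guess $L$ and put $\Delta_j=cL2^{-j}$. The root has one instance $\mathsf M$ whose experts are all the actions. Each cube $v$ of level $j\ge1$ has, for each action $a$, an instance $\mathsf M_{v,a}$ whose experts are the actions $a'$ with $\rho(a,a')\le\Delta_{j-1}$. This instance is tuned for gains of range $\min\{1,8\Delta_j\}$.

In round $t$, let $v_0\supset\dots\supset v_n$ be the cubes that contain $z_t$. Let $q_{t,n}^a$ be the point mass at $a$, and define
\[
q_{t,j-1}^a=\sum_{a'}\mathsf M_{v_j,a}[a']\,q_{t,j}^{a'}\quad(j=n,\dots,1),\qquad p_t^L=\sum_{a'}\mathsf M[a']\,q_{t,0}^{a'},
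\]
where brackets denote the current probabilities. After the round, every instance at $v_j$ credits its expert $a'$ with the gain $\ip{q_{t,j}^{a'}}{g_t}$. We run one tree for each $L=2^h$ with $h$ an integer and $|h|\le\lceil\log_2T\rceil$. A final MW instance, with gains $\ip{p_t^L}{g_t}$, mixes their outputs into $p_t$.

\begin{theorem}\label{thm:lip}
With probability at least $1-\delta$, Algorithm~\ref{alg} with this strategy satisfies
\[
R(T,\pi)\le C\,\Phi(L(\pi))+2\Err\qquad\text{for all policies }\pi .
\]
Here $C$ depends only on $c$, and
\[
\Phi(L)=\sqrt{T\log K}+\begin{cases}\sqrt{LT\log K},&c=1,\\ L\sqrt{T\log K}\,\log T,&c=2,\\ L\,T^{1-1/c}(\log K)^{1/c},&c\ge3.\end{cases}
\]
In particular, $R_c(T)\le C\,\Phi(L_rL_p)+2\Err$ whenever the best policy in hindsight is $L_p$-Lipschitz.
\end{theorem}

\subsection{No opponents: contextual bandits}

Suppose that $z_t$, which may be an arbitrary object, determines the features $x_{t,a}$. Let $\rho$ be the discrete metric, and let $\Sigma_t(p)$ be $\Sigma_t$ computed with $p$ in place of $p_t$. Using the log-determinant barrier of \cite{fgmz}, choose $p_t$ to maximize the concave function
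\begin{equation}\label{eq:logdet}
p\ \mapsto\ \ip p{\hat r_t+\beta_t}+\frac\eta2\log\det\Big(I+\frac T\lambda\Sigma_t(p)\Big).
\end{equation}

\begin{corollary}\label{cor:bandit}
This algorithm runs in polynomial time and, with probability at least $1-\delta$, satisfies $\sum_t(\max_ar_t(a)-r_t(a_t))\le\Err+1$. For $B=1$, suitable parameters give
\[
\Err=\mathcal O\Big(\log T\,(\kappa\ell)^{1/4}\sqrt{(D\log T+\ell)T}\Big),\qquad\kappa=\max\{\ell,\min\{K,d\}\},\quad D=\min\{d,\sqrt T\},
\]
provided that $\min\{K,d\}\le T$.
\end{corollary}

The model of \cite{jin} has means $\ip\theta x\in[-1,1]$. It reduces to ours through the features $(1,x)/\sqrt2$ and the observations $(1+y)/2$. For $\log K\le d$, we therefore obtain regret $(\min\{K,d\}\log K)^{1/4}\sqrt{dT}$ up to powers of $\log(T/\delta)$. For $\log K>d$, the optimal rate $d\sqrt T$ is already achieved efficiently \cite{oful}. So every rate in \cite{jin} can be attained in polynomial time, up to powers of $\log T$. For $d=\infty$ the bound is $\tO(K^{1/4}T^{3/4})$, which is the order of the lower bound in \cite{abe}.

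\subsection{Stochastic private contexts}

Suppose that the contexts are i.i.d., and that $z_t$ is independent of the past and of $a_t^{-i}$. Let $\rho$ be the discrete metric. Recursively in $t$, define for every $z\in\Z$ the distribution $p_t(z)$ that MW produces from the gains $g_1(\cdot,z),\dots,g_{t-1}(\cdot,z)$. Here $g_s(\cdot,z)$ is the vector \eqref{eq:g} with $z$ and $p_s(z)$ in place of $z_s$ and $p_s$. The player uses $p_t=p_t(z_t)$.

\begin{corollary}\label{cor:stoch}
Every fixed policy $\pi$ satisfies $\E R(T,\pi)\le\sqrt{T\log K}+\Err+2\delta T$.
\end{corollary}

Thus $\Err$ also replaces $\gamma_T\sqrt T$ in \cite[Theorem 2]{sessa20}. We do not claim optimality in this more restricted setting.

\section{Minimax Regret}\label{sec:minimax}

An \emph{instance} consists of $K$ actions with their metric, a set $\Z\subseteq[0,1]^c$, and a kernel with $\dim\mathcal H\le d$. The player knows the instance. An \emph{environment} consists of a reward function with $\|r\|_k\le1$ and strategies for Nature and the opponents, subject to the assumptions of Section~\ref{sec:setup}. The noise is standard Gaussian. Define
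\[
\mathfrak R=\sup_{\text{instance}}\ \inf_{\text{player}}\ \sup_{\text{environment}}\ \E\max_{\pi:\,L(\pi)\le L}R(T,\pi).
\]

\begin{theorem}\label{thm:minimax}
Let $T,K\ge2$, $2\le d\le\infty$, $c\ge1$ and $L>0$. Put $\bar K=\min\{K,d\}$ and
\[
\Phi_0=\sqrt T+\begin{cases}\sqrt{LT},&c=1,\\ LT^{1-1/c},&c\ge2,\end{cases}\qquad M^\star=\min\Big\{\frac{\min\{d,\sqrt T\}}{\sqrt{\bar K}},\ \ 1+\Big(\frac{L^2T}{\bar K}\Big)^{\frac c{c+2}}\Big\}.
\]
Up to powers of $\log(KT)$ and constants that depend on $c$,
\[
\mathfrak R\ \asymp\ \min\Big\{T,\ \Phi_0+\sqrt{\bar KM^\star T}\Big\}.
\]
The upper bound is attained in polynomial time. The lower bound holds on instances where every policy has $L(\pi)\le L$, so it applies to $R_c(T)$.
\end{theorem}

The term $\Phi_0$ is needed even when $r$ is known. The other term is the regret of $M^\star$ unrelated bandit problems with $\bar K$ arms each. The first entry of $M^\star$ counts how many such problems an adaptive opponent can hide in the feature space, and the second counts how many a Lipschitz policy can tell apart. When the first entry is the smaller one, Theorem~\ref{thm:lip} is optimal, and for $T\ge d^2$ the rate is $\min\{T,\Phi_0+\bar K^{1/4}\sqrt{dT}\}$. Otherwise Proposition~\ref{prop:cells} is optimal. The lower bound adapts the planted Gaussian construction of \cite{jin} to short horizons and to Lipschitz policies.

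\section{Game Equilibria}

A map from contexts to distributions over joint actions is an \emph{$\epsilon$-contextual coarse correlated equilibrium} ($\epsilon$-c-CCE) if no player can raise its time-averaged expected reward by more than $\epsilon$ by switching to a policy of its own. By \cite[Proposition 4]{sessa20}, the map that sends each observed context to the empirical distribution of play in that context is an $\epsilon$-c-CCE with $\epsilon=\max_iR_c^i(T)/T$.

Suppose that $\Z$ is finite and that all $N$ players independently use the strategy behind \eqref{eq:finite}, with common parameters and fixed $B,\lambda$. Then, with probability at least $1-N\delta$, they reach an $\epsilon$-c-CCE within
\[
T=\tO\big((|\Z|+\min\{K,\gamma_T\}^{1/2}\gamma_T)/\epsilon^2\big)
\]
rounds. The guarantee of \cite{sessa20} has $\gamma_T^2$ in place of the second summand.

\section{Conclusions}

Backward replay lets a player learn an unknown reward function against adaptive opponents at the optimal statistical cost and in polynomial time. Together with chaining and matching lower bounds, it settles the polynomial order of the minimax regret in contextual games. The logarithmic factors remain open, as does the optimal rate for stochastic private contexts. Our lower bounds are worst-case over kernels, so particular kernels may allow smaller regret. Finally, \eqref{eq:theta} is a large quadratic program, and we have not evaluated it experimentally.

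\newpage
\appendix
\begin{center}{\LARGE\bf Supplementary Material}\end{center}

\section{Supplementary Material for Section~\ref{sec:alg}}

We use Ville's inequality throughout: a nonnegative supermartingale that starts at $1$ ever exceeds $e^\ell$ with probability at most $e^{-\ell}$. Since $m\lambda\ge1$, we have $w_t(a)\le1$. The matrix determinant lemma and the inequality $v\le2\log(1+v)$ on $[0,1]$ give
\begin{equation}\label{eq:potential}
\sum_t\log(1+w_t(a_t)^2)\le2\gamma_T(m\lambda),\qquad\sum_tw_t(a_t)^2\le4\gamma_T(m\lambda)\le Q/2 .
\end{equation}
We also need two standard lemmas.

\begin{lemma}[{\cite[Proposition 1]{mg}}]\label{lem:mw}
Consider at most $K$ experts whose gains lie, in each round, in an interval of length $R$. In its $n$-th round, MW weights each expert by $\exp(\eta_n\cdot\text{its past total gain})$, with $\eta_n=2R^{-1}\sqrt{\log K/n}$. After $n$ rounds, its regret against every expert is at most $R\sqrt{n\log K}$.
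\end{lemma}

\begin{lemma}\label{lem:trace}
Let $\Sigma=\sum_ap(a)x_{t,a}x_{t,a}^\top$, where $p\ge0$ and $\sum_ap(a)\le1$. Then $\tr(\Sigma(\Sigma+\frac\lambda TI)^{-1})\le\kappa$.
\end{lemma}

\begin{proof}
The trace is at most the rank of $\Sigma$, hence at most $\min\{K,d\}$. Next, draw $v_1,\dots,v_T$ independently, each equal to $x_{t,a}$ with probability $p(a)$ and to $0$ otherwise. Let $U_n=\lambda I+\sum_{j\le n}v_jv_j^\top$. The map $U\mapsto\tr(\Sigma U^{-1})$ is convex and decreasing, so $\E\|v_n\|^2_{U_{n-1}^{-1}}\ge\tr(\Sigma(\lambda I+T\Sigma)^{-1})$. As in \eqref{eq:potential}, the left sides sum to at most $4\gamma_T(\lambda)$. The right sides sum to the trace in the statement.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}

Let $A_t=I-mV_{t-1}^{-1}\Sigma_t$ and $P_{s,e}=A_{s+1}A_{s+2}\cdots A_e$, with $P_{e,e}=I$. By \eqref{eq:replay}, the linear part of $\psi_{s,e}$ is $P_{s,e}$.

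\paragraph{Step 1: the replay is a contraction.} By the definition of $\mathcal N_t$, we have $\tr(V_{t-1}^{-1}\Sigma_t)\le\omega^{-2}\le1/m$. Hence $m\Sigma_t\preceq V_{t-1}$ and $m\Sigma_tV_{t-1}^{-1}\Sigma_t\preceq\Sigma_t$. Expanding the square gives
\[
\|A_tu\|^2_{V_{t-1}}+m\|u\|^2_{\Sigma_t}\le\|u\|^2_{V_{t-1}}\qquad\text{for all }u .
\]
For $u=V_{t-1}^{-1}q$ we have $V_{t-1}A_tu=A_t^\top q$. Since $V_{t-1}\preceq V_t$, we obtain the two inequalities
\[
\|A_tu\|^2_{V_{t-1}}+m\|u\|^2_{\Sigma_t}\le\|u\|^2_{V_t},\qquad\|A_t^\top q\|^2_{V_t^{-1}}+m\|V_{t-1}^{-1}q\|^2_{\Sigma_t}\le\|q\|^2_{V_{t-1}^{-1}} .
\]
The first telescopes backward in time, because $P_{t-1,e}=A_tP_{t,e}$. For $0\le s\le e$ it gives
\begin{equation}\label{eq:back}
\|P_{s,e}u\|^2_{V_s}+m\sum_{t=s+1}^e\|P_{t,e}u\|^2_{\Sigma_t}\le\|u\|^2_{V_e}.
\end{equation}
The second telescopes forward. Fix $s\ge1$ and $a$, and let $q_t=P_{s,t}^\top x_{s,a}$, so that $q_t=A_t^\top q_{t-1}$. For $e\ge s$,
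\begin{equation}\label{eq:forward}
\|q_e\|^2_{V_e^{-1}}+m\sum_{t=s+1}^e\|V_{t-1}^{-1}q_{t-1}\|^2_{\Sigma_t}\le\|x_{s,a}\|^2_{V_s^{-1}}\le w_s(a)^2 .
\end{equation}

\paragraph{Step 2: the true parameter passes every test.} Fix $s$ and $a$, and write $w=w_s(a)$. If $w=0$ the corresponding constraints are vacuous, so assume $w>0$. Define
\[
\alpha_t=m\one\{a_t\in\mathcal N_t\}\ip{q_{t-1}}{V_{t-1}^{-1}x_t}\qquad(t>s).
\]
The vector $q_{t-1}$ is determined by the first $t-1$ rounds, so $\E_t[\alpha_ty_t]=m\ip{q_{t-1}}{V_{t-1}^{-1}\Sigma_t\theta}$. Unrolling \eqref{eq:replay} from $\vartheta=\theta$ gives
\[
\psi_{s,e}(\theta)-\theta=\sum_{t=s+1}^eP_{s,t-1}\,mV_{t-1}^{-1}\big(\one\{a_t\in\mathcal N_t\}y_tx_t-\Sigma_t\theta\big).
\]
Therefore $Y_e:=\ip{x_{s,a}}{\psi_{s,e}(\theta)-\theta}=\sum_{t=s+1}^e(\alpha_ty_t-\E_t[\alpha_ty_t])$ is a martingale in $e$. By \eqref{eq:forward},
\[
|\alpha_t|\le mw/\omega,\qquad\sum_{t>s}\E_t\alpha_t^2=m^2\sum_{t>s}\|V_{t-1}^{-1}q_{t-1}\|^2_{\Sigma_t}\le mw^2 .
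\]
Let $\nu=\ell/(\omega w)$, so that $v=\pm\nu\alpha_t$ satisfies $|v|\le1$. We use $e^x\le1+x+x^2$ for $x\le3/2$. Conditionally on $a_t$, the expectation of $e^{vy_t}$ is at most
\[
\exp\big(vr_t(a_t)+v^2/2\big)\le1+vr_t(a_t)+\tfrac{11}4v^2 .
\]
Averaging over $a_t$ shows that $\exp(\pm\nu Y_e-\frac{11}4\nu^2\sum_{t=s+1}^e\E_t\alpha_t^2)$ is a supermartingale. Take a union bound over $s$, $a$ and the sign. Except with probability $2KTe^{-\ell}$, for all $s$, $e$ and $a$,
\begin{equation}\label{eq:margin}
|Y_e|\le\tfrac{11}4\nu mw^2+\ell/\nu=\tfrac{15}4\omega w_s(a).
\end{equation}
On this event, $\theta\in\mathcal C_T\subseteq\dots\subseteq\mathcal C_0$.

\paragraph{Step 3: the estimates move little.} Fix deterministic times $0=t_0<\dots<t_n=T$. We claim that, on the event of Step 2 and outside a further event of probability $e^{-\ell}$,
\begin{equation}\label{eq:movement}
\sum_{j=1}^n\|\theta_{t_j}-\theta_{t_{j-1}}\|^2_{V_{t_{j-1}}}+\|\theta-\theta_T\|^2_{V_T}\le Q .
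\end{equation}
The function $F_s$ is quadratic with Hessian $2V_s$, and $\theta_s$ minimizes it over the convex set $\mathcal C_s$. So
\begin{equation}\label{eq:pyth}
F_s(\vartheta)\ge F_s(\theta_s)+\|\vartheta-\theta_s\|^2_{V_s}\qquad\text{for all }\vartheta\in\mathcal C_s .
\end{equation}
Let $s=t_{j-1}$ and $e=t_j$. Since $\theta_e\in\mathcal C_s$,
\[
F_e(\theta_e)-F_s(\theta_s)\ge\tfrac12\|\theta_e-\theta_s\|^2_{V_s}+\min_{\vartheta\in\mathcal H}\Big\{\tfrac12\|\vartheta-\theta_s\|^2_{V_s}+\sum_{t=s+1}^e(y_t-\ip\vartheta{x_t})^2\Big\}.
\]
Complete the square one observation at a time. This shows that the minimum equals $\sum_{t=s+1}^e(y_t-\hat y_t)^2/(1+h_t)$. Here $\hat y_t$ is the prediction at $x_t$ of the minimizer that uses only the rounds $s+1,\dots,t-1$, and
\[
h_t=\|x_t\|^2_{U_t^{-1}}\le2w_t(a_t)^2,\qquad\text{where}\quad U_t=\tfrac12V_s+\sum_{s<\tau<t}x_\tau x_\tau^\top\succeq\tfrac12V_{t-1}.
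\]
Put $X_t=\epsilon_t^2-(y_t-\hat y_t)^2/(1+h_t)$. Sum over $j$, apply \eqref{eq:pyth} at time $T$ with $\vartheta=\theta$, and use $F_0(\theta_0)=0$ and $F_T(\theta)\le m\lambda B^2+\sum_t\epsilon_t^2$. It follows that the left side of \eqref{eq:movement} is at most $2m\lambda B^2+2\sum_tX_t$.

We bound $\sum_tX_t$ by the method of mixtures, as in \cite{oful}. Both $\hat y_t$ and $h_t$ are determined before $\epsilon_t$ is drawn. For an auxiliary variable $\zeta\sim\mathrm N(\hat y_t-r_t(a_t),h_t)$, a Gaussian integral gives
\[
(1+h_t)^{-1/2}e^{X_t/2}=\E_\zeta\exp(\epsilon_t\zeta-\zeta^2/2).
\]
By sub-Gaussianity, the conditional expectation of the right side is at most $1$. Ville's inequality and \eqref{eq:potential} now give, except with probability $e^{-\ell}$,
\[
\sum_tX_t\le\sum_t\log(1+h_t)+2\ell\le4\gamma_T(m\lambda)+2\ell .
\]
This proves \eqref{eq:movement}.

\paragraph{Step 4: chaining over time.} Let $J=H-2$. For $0\le j\le J$, apply \eqref{eq:movement} to the \emph{level-$j$ grid}, which consists of $T$ and the multiples of $2^j$ below $T$. The total failure probability so far is at most $(2KT+J+1)e^{-\ell}\le3\delta/4$.

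Let $e_j(t)$ be the first point of the level-$j$ grid that is at least $t$. Then $e_0(t)=t$ and $e_J(t)=T$. Write
\[
\theta-\theta_{t-1}=(\theta_t-\theta_{t-1})+\sum_{j=0}^Ju_{t,j},\qquad u_{t,j}=\begin{cases}\theta_{e_{j+1}(t)}-\theta_{e_j(t)},&j<J,\\ \theta-\theta_T,&j=J,\end{cases}
\]
and define
\[
\xi_{t,-1}=\theta_t-\theta_{t-1},\qquad\xi_{t,j}=P_{t,e_j(t)}u_{t,j}\quad(0\le j\le J),\qquad\xi_t=\sum_{j=-1}^J\xi_{t,j}.
\]
Each $u_{t,j}$ is a difference of two points of $\mathcal C_{e_j(t)}$. Subtract their constraints in \eqref{eq:C} with $s=t$ and $e=e_j(t)$. This gives $|\ip{x_{t,a}}{u_{t,j}-\xi_{t,j}}|\le8\omega w_t(a)$, which also holds trivially when $e_j(t)=t$. Summing over $j$ proves the first claim of the lemma.

For the second claim, fix $j\ge0$. On each block $\{t:e_j(t)=e\}$, the vector $u_{t,j}$ has a constant value $u^e$. By \eqref{eq:back}, the block contributes at most $\|u^e\|^2_{V_e}/m$ to $\sum_t\|\xi_{t,j}\|^2_{\Sigma_t}$, and $\|\xi_{t,j}\|_{V_t}\le\|u^e\|_{V_e}$ on it. If $j<J$, then $u^e$ is either zero or the increment of the estimates from $e$ to the next point of the level-$j$ grid. If $j=J$, there is a single block and $u^T=\theta-\theta_T$. In both cases \eqref{eq:movement} gives $\sum_e\|u^e\|^2_{V_e}\le Q$. As $V_t\succeq m\lambda I$, we conclude that
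\[
\sum_t\|\xi_{t,j}\|^2_{\Sigma_t}\le\frac Qm,\qquad\max_t\|\xi_{t,j}\|^2\le\frac Q{m\lambda}.
\]
The same bounds hold for $j=-1$, by \eqref{eq:movement} at level $0$ and $m\Sigma_t\preceq V_{t-1}$. So $\sum_t\|\xi_{t,j}\|^2_{S_t}\le2Q/m$ for each of the $H$ values of $j$. The Cauchy--Schwarz inequality completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:reduction}}

Work on the event of Lemma~\ref{lem:key}, and let $\chi_t=\|\xi_t\|^2_{S_t}/(2\eta)$. We first check that
\[
|r_t(a)-\hat r_t(a)|\le b_t(a)+\chi_t\qquad\text{for all }t,a .
\]
If $\beta_t(a)=1$, this holds because both numbers lie in $[0,1]$. Otherwise $a\in\mathcal N_t$, and the bound follows from Lemma~\ref{lem:key} and $|\ip{x_{t,a}}{\xi_t}|\le\frac\eta2\|x_{t,a}\|^2_{S_t^{-1}}+\chi_t$.

Hence $r_t-\chi_t\le\ucb_t\le r_t+2b_t+\chi_t$. The function $r_t-\chi_t$ is $1$-Lipschitz, so the minimum that defines $g_t$ preserves both inequalities:
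\[
r_t-\chi_t\le g_t\le r_t+2b_t+\chi_t .
\]
By Lemma~\ref{lem:trace}, $2\ip{p_t}{b_t}=2\ip{p_t}{\beta_t}+\eta\tr(\Sigma_tS_t^{-1})\le2\ip{p_t}{\beta_t}+\eta\kappa$. With $f_t=r_t+2\beta_t\in[0,3]$, we obtain
\[
r_t(a_t^\star)-r_t(a_t)\le\big[g_t(a_t^\star)-\ip{p_t}{g_t}\big]+\big[\ip{p_t}{f_t}-f_t(a_t)\big]+2\beta_t(a_t)+\eta\kappa+2\chi_t .
\]
By the Hoeffding--Azuma inequality, the second bracket sums to at most $3\sqrt{T\ell/2}\le3\sqrt{QT/8}$, except with probability $e^{-\ell}\le\delta/4$. By \eqref{eq:potential}, $2\sum_t\beta_t(a_t)\le16H\omega\sqrt{QT/2}$. Finally, since $\kappa/m=\omega^2$,
\[
\eta\kappa T+2\sum_t\chi_t\le\eta\kappa T+\frac{2H^2Q}{\eta m}=2\sqrt2\,H\omega\sqrt{QT}.
\]
As $H\omega\ge3$, these three bounds add up to at most $14.5\,H\omega\sqrt{QT}\le\Err-2$.

\paragraph{Running time.} We count arithmetic operations and kernel evaluations. The constraints of $\mathcal C_t$ depend only on the projection of $\vartheta$ onto the span of the $x_{s,a}$ with $s\le t$. So \eqref{eq:theta} is a convex quadratic program in at most $Kt$ variables, whose coefficients can be computed from the Gram matrix.

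It suffices to find $\theta_t$ to within $1/T$ in norm. The analysis then still applies to the exact minimizers, each $\chi_t$ grows by $1/T$, and the regret grows by at most $2$, for which we left room above. By \eqref{eq:back},
\[
|\ip{x_{s,a}}{(P_{s,e}-I)u}|\le2w_s(a)\sqrt{m\lambda+T}\,\|u\| .
\]
On the event \eqref{eq:margin}, the set $\mathcal C_t$ therefore contains the ball of radius $1/(8\sqrt{m\lambda+T})$ around $\theta$. Moreover $\|\theta_t\|^2\le F_t(\theta)/(m\lambda)\le B^2+\sum_{s\le t}(|y_s|+1)^2$. Given these inner and outer radii, the ellipsoid method \cite[Section 2.2]{bubeck} and \eqref{eq:pyth} yield the required accuracy. The time is polynomial in $K$, $T$ and the logarithms of the numerical parameters and observations. If \eqref{eq:margin} fails, we stop after the same number of steps and output any point. \qed

\subsection{Proof of Proposition~\ref{prop:cells}}\label{app:cells}

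Let $\nu=\sqrt{Q_M/(19\kappa T)}$. If $\nu>1/4$, the claimed bound exceeds $T$, so assume $\nu\le1/4$. After round $t$, compute
\[
\bar S_t=\sum_ap_t(a)x_{t,a}x_{t,a}^\top+\tfrac\lambda TI,\qquad v_t(a)=\|x_{t,a}\|^2_{\bar S_t^{-1}},\qquad X_t(a)=\nu y_t\ip{x_{t,a}}{\bar S_t^{-1}x_t}.
\]
Using the influence function of \cite{catoni}, set
\[
G_t(a)=\begin{cases}\log\big(1+X_t(a)+X_t(a)^2/2\big)+\frac32\nu^2v_t(a),&\text{if }\nu v_t(a)\le1,\\ \nu,&\text{otherwise.}\end{cases}
\]
The algorithm plays $p_t(a)\propto\exp(\sum_sG_s(a))$, where $s$ ranges over the earlier rounds whose context lies in the cell of $z_t$.

Let $\chi=\lambda B^2/(2T)$. We have $\E_tX_t(a)=\nu r_t(a)-\nu\frac\lambda T\ip{x_{t,a}}{\bar S_t^{-1}\theta}$, and the conditional second moment of $y_t$ is at most $2$. Hence
\[
|\E_tX_t(a)-\nu r_t(a)|\le\nu B\sqrt{\lambda v_t(a)/T}\le\tfrac12\nu^2v_t(a)+\chi,\qquad\E_tX_t(a)^2\le2\nu^2v_t(a).
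\]
Since $(1+x+x^2/2)^{-1}\le1-x+x^2/2$, both cases in the definition of $G_t$ give
\begin{equation}\label{eq:two}
\E_te^{-G_t(a)}\le e^{\chi-\nu r_t(a)},\qquad\E_te^{G_t(a)}\le e^\chi\exp\big(\nu r_t(a)+3\nu\min\{1,\nu v_t(a)\}\big).
\end{equation}
The last exponent lies in $[0,4\nu]\subseteq[0,1]$. Put $Z_t=\sum_ap_t(a)e^{G_t(a)}$. Using $e^x\le1+x+x^2$, Lemma~\ref{lem:trace} and $\kappa\ge1$, we get $\E_tZ_t\le\exp(\chi+\nu\ip{p_t}{r_t}+19\nu^2\kappa)$.

Apply Ville's inequality to this bound, and to the first bound in \eqref{eq:two} for each of the $K^M$ policies. With probability at least $1-2\delta/3$, for all these policies,
\begin{align*}
\textstyle\sum_t\log Z_t&\le T\chi+\nu\textstyle\sum_t\ip{p_t}{r_t}+19\nu^2\kappa T+\log(3/\delta),\\
\nu\textstyle\sum_tr_t(\pi(z_t))&\le T\chi+\textstyle\sum_tG_t(\pi(z_t))+M\log K+\log(3/\delta).
\end{align*}
Telescoping the weights within each cell gives $\sum_tG_t(\pi(z_t))\le M\log K+\sum_t\log Z_t$. Therefore
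\[
\sum_t\big(r_t(\pi(z_t))-\ip{p_t}{r_t}\big)\le Q_M/\nu+19\nu\kappa T=2\sqrt{19\kappa Q_MT}.
\]
Replacing $\ip{p_t}{r_t}$ by $r_t(a_t)$ adds at most $\sqrt{T\log(3/\delta)/2}\le\frac12\sqrt{Q_MT}$, except with probability $\delta/3$. \qed

\subsection{Proof of Theorem~\ref{thm:lip}}

Consider the tree with parameter $L$, and a policy with $L(\pi)\le L$. The distribution $q_{t,j}^{a'}$ is supported within distance $\sum_{h\ge j}\Delta_h\le2\Delta_j$ of $a'$. Since $g_t$ is $1$-Lipschitz, all gains of $\mathsf M_{v_j,a}$ lie within $\Delta_{j-1}+2\Delta_j=4\Delta_j$ of $g_t(a)$. They also lie in $[0,1]$, so the instance is tuned correctly.

For every cube $v$ that meets $\Z$, let $a_v$ be the value of $\pi$ at some point of $v\cap\Z$. A cube of level $j$ has $\ell_1$-diameter at most $c2^{-j}$. Hence $\rho(a_{v_{j-1}},a_{v_j})\le\Delta_{j-1}$ and $g_t(\pi(z_t))\le g_t(a_{v_n})+\Delta_n$. Moreover,
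\[
g_t(a_{v_n})-\ip{p_t^L}{g_t}=\ip{q_{t,0}^{a_{v_0}}-p_t^L}{g_t}+\sum_{j=1}^n\ip{q_{t,j}^{a_{v_j}}-q_{t,j-1}^{a_{v_{j-1}}}}{g_t}.
\]
The first term is the regret in round $t$ of $\mathsf M$ against $a_{v_0}$. The $j$-th summand is that of $\mathsf M_{v_j,a_{v_{j-1}}}$ against $a_{v_j}$. Apply Lemma~\ref{lem:mw} in each cube, and the Cauchy--Schwarz inequality over the $2^{jc}$ cubes of each level:
\[
\sum_t\big(g_t(\pi(z_t))-\ip{p_t^L}{g_t}\big)\le\sqrt{T\log K}\Big(1+\sum_{j=1}^n\min\{1,8cL2^{-j}\}\,2^{jc/2}\Big)+\Delta_nT .
\]
By the choice of $n$, we have $2^{nc/2}\sqrt{T\log K}\le T$ and $\Delta_nT\le2cLT^{1-1/c}(\log K)^{1/c}$. There are three cases.
\begin{itemize}[itemsep=0pt]
\item If $c\ge3$, the sum over $j$ is dominated by a geometric series and contributes $\mathcal O(\Delta_nT)$.
\item If $c=2$, the sum is at most $16nL=\mathcal O(L\log T)$.
\item If $c=1$, the sum is $\mathcal O(\sqrt L)$. Also $\Delta_nT\le2L\log K\le2\sqrt{LT\log K}$, unless $L\log K>T$, in which case $\Phi(L)\ge T$.
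\end{itemize}
In each case the regret of the tree is $\mathcal O(\Phi(L))$.

Now let $\pi$ be arbitrary. If $L(\pi)>T$, the theorem is trivial. Otherwise some tree has $L(\pi)\le L\le\max\{2L(\pi),1/T\}$, and then $\Phi(L)=\mathcal O(\Phi(L(\pi)))$. The final MW instance loses at most $\sqrt{T\log(2H)}\le\Err$ against that tree. Theorem~\ref{thm:reduction} completes the proof. \qed

\subsection{Proofs of Corollaries~\ref{cor:bandit} and~\ref{cor:stoch}}\label{app:cor}

\begin{proof}[Proof of Corollary~\ref{cor:bandit}]
The gradient of \eqref{eq:logdet} at $p_t$ is exactly $\hat r_t+b_t$. We may assume $\eta\le1$, since otherwise $\Err\ge\eta\kappa T>T$. The entries of the Hessian are then at most $T^2$ in absolute value. In polynomially many steps, the Frank--Wolfe method \cite{jaggi} finds a point $p_t$ with duality gap
\[
\max_a(\hat r_t+b_t)(a)-\ip{p_t}{\hat r_t+b_t}\le1/T .
\]
For the discrete metric $g_t=\ucb_t$, and truncation at $1$ is nondecreasing and $1$-Lipschitz. So $\max_ag_t(a)-\ip{p_t}{g_t}\le1/T$. Apply Theorem~\ref{thm:reduction} with $a_t^\star\in\arg\max_ar_t(a)$.

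For the explicit bound, note that $m\le\min\{K,d\}^{1/2}\le D$. We may therefore take $\lambda=D/m\ge1$, and \eqref{eq:gamma} gives $Q=\mathcal O(D\log T+\ell)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stoch}]
We use the ghost sample argument of \cite{neu,sessa20}. The functions $p_t(\cdot)$ and $g_t(\cdot,\cdot)$ are determined by the past and $a_t^{-i}$, so they are independent of $z_t$. Thus the expectation of $g_t(\pi(z_t),z_t)-\ip{p_t(z_t)}{g_t(\cdot,z_t)}$ does not change if $z_t$ is replaced by a context $z_0$ drawn independently of the whole game. For each $z_0$, the sum over $t$ is at most $\sqrt{T\log K}$ by Lemma~\ref{lem:mw}. Now take expectations in Theorem~\ref{thm:reduction}. Its failure event contributes at most $2\delta T$.
\end{proof}

\section{Supplementary Material for Section~\ref{sec:minimax}}

Throughout, $D=\min\{d,\sqrt T\}$.

\subsection{Upper bound in Theorem~\ref{thm:minimax}}

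Take $\delta=1/T$ and $\kappa=\max\{\ell,\bar K\}$. If $\bar K>T$, then $\bar KM^\star\ge T$ and there is nothing to prove. Otherwise, Theorem~\ref{thm:lip} with $\lambda=D/m$, as in Appendix~\ref{app:cor}, gives regret $\tO(\Phi_0+\bar K^{1/4}\sqrt{DT})$. This corresponds to the first entry of $M^\star$.

For the second entry, apply Proposition~\ref{prop:cells} with $\lambda=1$ to the $n^c$ cubes of side $1/n$, where $n=\lceil(L^2T/\bar K)^{1/(c+2)}\rceil$. A policy with $L(\pi)\le L$ is everywhere within distance $cL/n$ of a policy that is constant on each cube. The regret is therefore $\tO(\sqrt{\bar Kn^cT}+LT/n)$. By the choice of $n$, we have $LT/n\le\sqrt{\bar Kn^cT}$ and $n^c\le2^c(1+(L^2T/\bar K)^{c/(c+2)})$. The player selects the better of the two algorithms in advance. \qed

\subsection{Lower bound in Theorem~\ref{thm:minimax}}

All our instances have the following form. There is one opponent, whose action is a \emph{menu} $(x_a)_{a\in\A}$ of vectors in a Euclidean unit ball of dimension at most $d-1$. The feature of action $a$ is $(1,x_a)/\sqrt2$. Its reward is $\frac12+\frac12\ip\vartheta{x_a}$ for a parameter with $\|\vartheta\|\le1$, so that $r\in[0,1]$ and $\|r\|_k\le1$.

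Given $\varepsilon\in(0,1]$, we place the actions at mutual distance $\varepsilon$. The Lipschitz assumption on $r_t$ then says that the rewards in a round differ by at most $\varepsilon$. We let $\Z$ consist of $M$ grid points at mutual distance at least $\varepsilon/L$, which is possible whenever
\begin{equation}\label{eq:pack}
M\le\max\{1,(L/\varepsilon)^c\}.
\end{equation}
Every policy then has $L(\pi)\le L$. For $M\le T$, Nature presents the contexts in $M$ successive \emph{phases} of $\tau=\lfloor T/M\rfloor\ge T/(2M)$ rounds. In any remaining rounds the opponent plays the zero menu.

\paragraph{The term $\Phi_0$.} This is the classical argument, as in \cite{hazan}. Let $\vartheta=1\in\mathbb R$, and fix signs $s_a$ that are not all equal. In round $t$ the opponent draws a fresh uniform sign $\sigma_t$ and plays $x_a=\varepsilon s_a\sigma_t$. The player's expected reward is $1/2$ per round. By Khintchine's inequality, the best policy earns in expectation at least $\frac\varepsilon2M\sqrt{\tau/2}\ge\frac\varepsilon4\sqrt{MT}$ more in total.

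The choice $\varepsilon=M=1$ gives $\mathfrak R\ge\sqrt T/4$. For $c=1$, take $\varepsilon=1$ and $M=\max\{1,\min\{T,\lfloor L\rfloor\}\}$. For $c\ge2$, take $\varepsilon=\min\{1,LT^{-1/c}\}$ and $M=T$. Together these give $\mathfrak R=\Omega(\min\{T,\Phi_0\})$.

\paragraph{The term $\sqrt{\bar KM^\star T}$.} The planted Gaussian action and the bound on the trace of the posterior precision in the next proof come from \cite{jin}. We change the scaling so that short horizons are covered, and we pass to a dual basis so that each phase is exactly a multi-armed bandit.

\begin{lemma}\label{lem:lower}
Let $K',M,n$ be positive integers with $2\le K'\le K$, $4n+1\le d$ and
\[
16K'\le n,\qquad1024M\log(64T)\le n,\qquad K'M^2\le\min\{n^2/4,\ T/2048\}.
\]
Suppose also that $M\le\max\{1,(L^2T/K')^{c/(c+2)}\}$. Then $\mathfrak R\ge\sqrt{K'MT}/64$.
\end{lemma}

\begin{proof}
We use $K'$ actions, and give all further actions the same features as the first. Put
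\[
\Delta=\frac14\sqrt{\frac{K'M}T},\qquad\varepsilon=2\Delta,\qquad\alpha^2=\frac1{8M},\qquad s^2=\frac{512M\Delta^2}n=\frac{32K'M^2}{nT}.
\]
The last hypothesis implies \eqref{eq:pack}. We first describe an idealized random environment, in which $\vartheta\sim\mathrm N(0,s^2I_{4n})$, and enforce the constraints at the end.

\emph{Construction.} In each phase the opponent uses a matrix $G$ and a hidden index $I$. Let $\mathcal G$ contain the player's random seed and the matrices, indices, actions and observations of all earlier phases. We maintain the invariant that, given $\mathcal G$,
\begin{equation}\label{eq:inv}
\vartheta\sim\mathrm N(\mu,C)\qquad\text{with}\qquad\tr C^{-1}\le8n/s^2 .
\end{equation}
Under \eqref{eq:inv}, at least $2n$ eigenvalues of $C$ are at least $s^2/4$. In the span of their eigenvectors, choose $n$ orthonormal vectors orthogonal to $\mu$, and let $U$ have them as columns. Set $W=\frac s2U(U^\top CU)^{-1/2}$. Then $\|W\|\le1$, and $u=\frac2sW^\top\vartheta$ is standard Gaussian in $\mathbb R^n$ given $\mathcal G$.

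Draw $I$ uniformly from $\{1,\dots,K'\}$. Let $G\in\mathbb R^{n\times K'}$ have independent standard Gaussian columns, except that column $I$ is $\alpha u+\sqrt{1-\alpha^2}\,u'$ with a fresh standard Gaussian vector $u'$. If the least singular value of $G$ is at least $\sqrt n/2$, the opponent plays the menu
\[
x_a=\tfrac{\sqrt n}2\,WG(G^\top G)^{-1}\mathbf e_a
\]
throughout the phase, where $\mathbf e_a$ is the $a$-th standard basis vector. These vectors have norm at most $1$. Otherwise the opponent plays the zero menu.

\emph{The invariant.} Given $\mathcal G$ and $I$, column $I$ of $G$ is a linear observation of $\vartheta$ with Gaussian noise, and the other columns carry no information. It adds $\frac{4\alpha^2}{(1-\alpha^2)s^2}WW^\top$ to $C^{-1}$, a matrix of trace at most $n/(Ms^2)$. Each reward is also a linear Gaussian observation, and adds at most $1/4$ to the trace. So the posterior stays Gaussian. Since $K'M^2\le n^2/4$ implies $T/4\le3n/s^2$, we always have
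\[
\tr C^{-1}\le4n/s^2+n/s^2+T/4\le8n/s^2 .
\]

\emph{Each phase is a bandit problem.} Given $\mathcal G$ and $I$, the matrix $G$ has i.i.d.\ standard Gaussian entries, and $u=\alpha G\mathbf e_I+\sqrt{1-\alpha^2}\,h$ with $h$ standard Gaussian and independent of $G$. Hence $G$, $h$ and $I$ are independent given $\mathcal G$. When the menu is nonzero, the reward of action $a$ is
\[
\tfrac12+\Delta\one\{a=I\}+\nu_a,\qquad\nu_a=\tfrac{s\sqrt n}8\sqrt{1-\alpha^2}\;\mathbf e_a^\top(G^\top G)^{-1}G^\top h ,
\]
because $s\alpha\sqrt n/8=\Delta$. Given $\mathcal G$ and $G$, each $\nu_a$ is a centered Gaussian with standard deviation at most $s/4$.

Condition on $\mathcal G$, $G$ and $h$, so that $I$ is still uniform. Let $N_a$ be the number of plays of $a$ in the phase, and let $\E_0$ refer to the same bandit without the term $\Delta\one\{a=I\}$. By Pinsker's inequality, $\E[N_a\mid I=a]\le\E_0N_a+\frac{\tau\Delta}2\sqrt{\E_0N_a}$. Averaging over $a$ and using $\tau\Delta^2\le K'/16$, we get
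\[
\E N_I\le\frac\tau{K'}+\frac{\tau\Delta}2\sqrt{\frac\tau{K'}}\le\frac58\tau .
\]
The same bound holds for the zero menu. So, in expectation, the player misses the hidden index in at least $\frac38M\tau$ rounds.

\emph{Enforcing the constraints.} Three things can go wrong.
\begin{itemize}[itemsep=0pt]
\item We may have $\|\vartheta\|>1$. By Markov's inequality this has probability at most $4ns^2\le1/16$.
\item Some $G$ may have least singular value below $\sqrt n/2$. The least singular value of a standard Gaussian $n\times K'$ matrix is below $\sqrt n-\sqrt{K'}-x$ with probability at most $e^{-x^2/2}$ \cite{ds}. So this has probability at most $Me^{-n/32}\le1/32$.
\item In some phase, some $|\nu_a|$ may exceed $\Delta/4$. This has probability at most $2K'Me^{-\Delta^2/(2s^2)}\le2Te^{-n/(1024M)}\le1/32$.
\end{itemize}
In the first case, we replace $\vartheta$ by $0$ and use only zero menus. In the other cases, the opponent switches to the zero menu for good at the start of the offending phase. The resulting environment is admissible, since the rewards in a round differ by at most $3\Delta/2\le\varepsilon$. It coincides with the idealized one outside an event of probability $1/8$.

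The policy that plays the hidden index of each phase is never worse than the player. Outside the bad event, it gains at least $\Delta/2$ at every miss. The expected regret is therefore at least
\[
\frac\Delta2\Big(\frac38-\frac18\Big)M\tau\ge\frac{\Delta T}{16}=\frac{\sqrt{K'MT}}{64}.
\]
This is an average over $\vartheta$ and the opponent's randomness, so some fixed environment attains it.
\end{proof}

It remains to choose the parameters. Let $\Lambda=C_0\log(64T)$ for a large absolute constant $C_0$. If $D\le\Lambda$, then $\min\{T,\sqrt{\bar KM^\star T}\}\le\Lambda\sqrt T$, and the bound $\mathfrak R\ge\sqrt T/4$ suffices. Otherwise, set
\begin{gather*}
n=\Big\lfloor\frac{\min\{d,T\}-1}4\Big\rfloor,\qquad K'=\max\Big\{2,\Big\lfloor\frac{\min\{\bar K,T\}}{\Lambda^2}\Big\rfloor\Big\},\\
M=\max\Big\{1,\Big\lfloor\min\Big\{\frac D{\Lambda\sqrt{K'}},\Big(\frac{L^2T}{K'}\Big)^{\frac c{c+2}}\Big\}\Big\rfloor\Big\}.
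\end{gather*}
Then $n\ge\min\{d,T\}/8\ge D/8$. Since $\min\{\bar K,T\}\le D^2$, we also have $K'M^2\le2D^2/\Lambda^2$ and $M\le D/\Lambda$. So all hypotheses of Lemma~\ref{lem:lower} hold when $C_0$ is large.

If $\bar K\le T$, then $\bar K/(2\Lambda^2)\le K'\le\bar K$ and $M\ge M^\star/(4\Lambda)$. If $\bar K>T$, then $K'\ge T/(2\Lambda^2)$. In both cases Lemma~\ref{lem:lower} gives
\[
\mathfrak R=\Omega\big(\Lambda^{-3/2}\min\{T,\sqrt{\bar KM^\star T}\}\big).
\]
Together with the bound for $\Phi_0$, this proves Theorem~\ref{thm:minimax}. \qed

\end{document}
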